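# A short proof of the inviscid limit for compressible viscoelastic fluids with a capillary free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Mei proved Sobolev bounds uniform in the viscosity, and the inviscid limit, for two-dimensional compressible neo-Hookean fluids with a free boundary and surface tension. We give a short, self-contained proof. A single corrected multiplier treats all tangential derivatives at once, and the estimate closes by a linear Gronwall inequality. The same multiplier gives uniqueness and a convergence rate. We also construct the viscous solutions.

## 1. Introduction

### 1.1 The problem

Let $\Omega=\mathbb T\times(0,1)$, with boundary $\Gamma$ and outer normal $N=\pm e_2$, and let $Q_T=(0,T)\times\Omega$. Fix $\sigma,\mu,p_e>0$, $\lambda>-\mu$, $\gamma>1$ and an integer $m\ge4$. Constants may depend on these parameters.

The reference density $\rho(x)>0$ is given; it is called $\tilde\rho_0$ in [GM]. The unknown is the flow map $\eta(t,x)\in\mathbb R^2$. It may have a fixed linear part in $x_1$, in which case norms are taken over one period. Put
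$$v=\eta_t,\quad F=\nabla\eta,\quad J=\det F,\quad \ell=|\partial_1\eta|,\quad \tau=\partial_1\eta/\ell,\quad n=(-\tau_2,\tau_1).$$
When $J>0$, the frame $(\tau,n)$ is defined on all of $\overline\Omega$. The stress is $S=P(\rho,F)+\varepsilon B(F)\nabla v$, where
$$P=\rho F-q\operatorname{cof}F,\qquad q=(\rho/J)^\gamma+1-p_e,$$
$$B(F)G=\big(2\mu\operatorname{sym}(GF^{-1})+\lambda\operatorname{tr}(GF^{-1})\,\mathrm{Id}\big)\operatorname{cof}F .$$
By Piola's identity, the Lagrangian system of [GM] is
$$\rho v_t=\operatorname{div}S\ \text{ in }\Omega,\qquad SN=\sigma\partial_1\tau\ \text{ on }\Gamma,\qquad(\eta,v)|_{t=0}=(\eta_0,v_0).\tag{1}$$
The case $\varepsilon=0$ is elastodynamics. Write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairings on $\Omega$ and $\Gamma$, extended by duality. The weak form of (1) is
$$(\rho v_t,\phi)+(S,\nabla\phi)+\sigma\langle\tau,\partial_1\phi\rangle=0\qquad\text{for all }\phi\in H^1(\Omega).\tag{2}$$

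Let $\partial=(\partial_t,\partial_1,\partial_2)$ and $Z=(\partial_t,\partial_1)$. Let $Z^mu$ be the array $(Z^\alpha u)_{|\alpha|=m}$. The following norms are taken at a fixed time and **include time derivatives**:
$$\|u\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha u\|_{L^2(\Omega)}^2,\qquad |u|_k^2=\sum_{|\alpha|\le k}\|Z^\alpha u\|_{L^2(\Gamma)}^2 .$$
The tangential energy and dissipation are
$$E=\|Z^m\eta\|_1^2+|n\cdot\partial_1Z^m\eta|_0^2,\qquad D=\|\nabla Z^mv\|_0^2 .$$

### 1.2 The theorems

Time derivatives at $t=0$ are computed from the interior equation. We call the data *admissible* if:

- $\rho\in H^m(\Omega)$, and $\rho$ and $J(0)$ are positive on $\overline\Omega$;
- $\|\eta(0)\|_{m+1}$ and $E(0)$ are finite;
- the compatibility conditions $\partial_t^j(SN-\sigma\partial_1\tau)|_{t=0}=0$ hold for $0\le j<m$.

The last condition says that (2) and its first $m-1$ formal time derivatives hold at $t=0$. The uniform hypothesis is
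$$\rho,\ J(0)\ge c_0>0,\qquad \|\rho\|_{H^m}+\|\eta(0)\|_m^2+E(0)+\varepsilon\|\eta(0)\|_{m+1}^2\le C_0 .\tag{3}$$

**Theorem 1.** There are $T_0,C_1,c>0$, depending only on $c_0$ and $C_0$, with the following property. For every $\varepsilon\in(0,1]$ and all admissible data satisfying (3), problem (1) has a solution on $[0,T_0]$ with $J\ge c_0/2$ and
$$\sup_{[0,T_0]}\big(\|\eta\|_m^2+E+\varepsilon\|\eta\|_{m+1}^2\big)+\int_0^{T_0}\big(\|\eta\|_{m+1}^2+\varepsilon D+\varepsilon^2\|\nabla v\|_m^2\big)\,dt\le C_1,\tag{4}$$
$$\|\eta(t)\|_{m+1}^2\le C_1\big(1+e^{-ct/\varepsilon}\|\eta(0)\|_{m+1}^2\big).\tag{5}$$
It is unique among solutions with $\sup_t\|\eta\|_4<\infty$ and $\inf J>0$.

**Theorem 2.** Let $\eta^\varepsilon$ be such solutions, and suppose that $(\rho^\varepsilon,\eta_0^\varepsilon,v_0^\varepsilon)\to(\rho,\eta_0,v_0)$ in $L^2(\Omega)$ as $\varepsilon\to0$. Then
$$\sup_{[0,T_0]}\|\eta^\varepsilon-\eta\|_m\to0,$$
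where $\eta$ is a classical solution of (1) with $\varepsilon=0$, unique in the same class. The quantity $\|\eta\|_{m+1}^2+E$ is bounded in $L^\infty(0,T_0)$ in terms of $c_0,C_0$. Moreover,
$$\sup_{[0,T_0]}\|\eta^\varepsilon-\eta\|_1\le C\big(\varepsilon+\|\rho^\varepsilon-\rho\|_{L^2}+\|\eta^\varepsilon_0-\eta_0\|_{H^2}+\|v^\varepsilon_0-v_0\|_{L^2}\big).\tag{6}$$

These statements contain Theorems 1.1 and 1.2 of [GM]. The bounds on $\eta(0)$ in (3) are equivalent to theirs, and (4) bounds every term of their energy $\mathfrak E^\varepsilon$.

We have made three conventions of [GM] explicit. First, the lower bound on $J(0)$ and the $H^m$ bound on $\rho$ are assumed in their proof, in their (3.2) and in their estimate of $R_\eta^3$. Second, compatibility includes $j=0$, which is necessary for a solution to exist. Third, they display most boundary formulas with $N=e_2$, whereas we keep the outer normal, as in their (1.10).

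### 1.3 Previous work and what is new

For the free-surface Navier–Stokes equations, the inviscid limit was justified in conormal spaces by Masmoudi and Rousset [MR], and by Mei, Wang and Xin [MWX] in the compressible case. Gu and Lei [GL] discovered that elasticity gives uniform bounds in ordinary Sobolev spaces for incompressible fluids with surface tension. Gu and Mei [GM] proved the compressible result considered here. Fixed boundaries are treated in [WX, GWX].

To my knowledge, [GM] contains the only previous proof. It estimates the pressure separately and splits the tangential estimate into two cases. Pure time derivatives require Alinhac's good unknowns and a cancellation between interior and boundary commutators. That case involves several dozen remainder terms and gives only an $L^4$ bound in time. The proofs of existence for fixed $\varepsilon$ and of uniqueness are omitted there.

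Our simplification is to differentiate the unit tangent in (2) without expanding the curvature. Let $w=Z^m\eta$ and $g=Z^m\tau$. Every boundary term that the energy does not control turns out to have the form $\langle g,L\partial_1w\rangle$, where $L$ is a low-order matrix. Up to a harmless error, this is the boundary term produced by the test function $Lw$. So we remove all such terms by **testing with $w_t+Lw$ instead of $w_t$**.

Sections 2 and 3 replace the entire a priori analysis of [GM]. They use no good unknowns, no pressure estimate and no case distinction. Sections 4 and 5 supply uniqueness and existence. The pointwise bound on all of $E$, estimate (5), convergence in $\|\cdot\|_m$ rather than $\|\cdot\|_{m-1}$, and the rate (6) go beyond the statements of [GM].

Some ideas are borrowed. Lemma 3(a) is a time-independent form of the treatment of the pressure boundary term in [GL]. Recovering normal derivatives from the equation follows [GL, GM]. Section 5 uses the tangent angle, as in [HLS], and a compensating term in the spirit of [SK].

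### 1.4 Standard tools

We use the classical Korn inequality and the usual Sobolev product, composition and trace theorems. In particular:

- $H^1(\Omega)$ maps into $L^r(\Omega)$ and $L^r(\Gamma)$ for every $r<\infty$;
- $|u|_0^2\le C\|u\|_0\|u\|_{H^1}$;
- $H^1(\Gamma)$ is an algebra, and its elements multiply $H^{\pm1/2}(\Gamma)$.

We also use two results of Lions [LM, Chapters 1 and 3]. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be separable Hilbert spaces with dense continuous inclusions.

**(L1)** Functions in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')$ belong to $C([0,T];\mathsf H)$. The product rule holds for the inner product of two such functions.

**(L2)** Let $\mathfrak a$ be a bounded bilinear form on $\mathsf V$ with $\mathfrak a(u,u)\ge c\|u\|_{\mathsf V}^2-C\|u\|_{\mathsf H}^2$. For $G\in L^2(0,T;\mathsf V')$ and $u(0)\in\mathsf H$, the equation $u_t+\mathfrak a(u,\cdot)=G$ has a unique solution in the class of (L1). Uniformly for $T\le1$, it satisfies $\|u\|_{L^2\mathsf V}\le C(\|u(0)\|_{\mathsf H}+\|G\|_{L^2\mathsf V'})$.

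## 2. A linear inequality

In this section $\rho$ and $F$ are Lipschitz on $Q_T$, $\rho$ and $J$ have positive lower bounds, $B=B(F)$, and $0\le\varepsilon\le1$. Let
$$AG=\rho G+\kappa\,(a:G)\,a-q_*\operatorname{cof}G,\tag{7}$$
where the scalars $\kappa\ge0$, $q_*$ and the matrix $a$ are Lipschitz. Both $A$ and $B$ are symmetric. The derivative $D_FP$ has the form (7), with $a=\operatorname{cof}F$, $\kappa=-\partial_Jq$ and $q_*=q$.

**Lemma 3.** (a) For $\delta>0$ and $u\in H^1(\Omega)^2$ with $n\cdot\partial_1u\in L^2(\Gamma)$,
$$(A\nabla u,\nabla u)\ge c\|\nabla u\|_0^2-\delta|n\cdot\partial_1u|_0^2-C_\delta\|u\|_0^2 .$$

(b) Let $w\in H^1(0,T;H^1(\Omega))$ and $g\in L^2(0,T;H^{1/2}(\Gamma))$ be vector fields, or finite arrays of them. Suppose that $f,R,R_t,K\in L^2(Q_T)$ and that, for all $\phi\in H^1(\Omega)$,
$$(\rho w_{tt},\phi)+(A\nabla w+\varepsilon B\nabla w_t+R+\varepsilon K,\nabla\phi)+\sigma\langle g,\partial_1\phi\rangle=(f,\phi).\tag{8}$$
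Let $L$ be a matrix field acting on such arrays, with $\sup_t(\|L\|_{L^\infty}+\|\partial L\|_{H^1(\Omega)})\le C$. Put
$$\mathcal Q=\tfrac12(\rho w_t,w_t)+\tfrac12(A\nabla w,\nabla w)+(R,\nabla w)+(\rho w_t,Lw).$$
Then
$$\mathcal Q'+c\varepsilon\|\nabla w_t\|_0^2+\sigma\langle g,\partial_1w_t+L\partial_1w\rangle\le C\big(\|w\|_1^2+|g|_0^2+\|(f,R,R_t,K)\|_0^2\big).\tag{9}$$

*Proof.* (a) We have $AG:G\ge\rho|G|^2-2q_*\det G$. Write $u=s\tau+hn$. Then
$$\det\nabla u=\partial_1(s\,\partial_2h)-\partial_2(s\,\partial_1h)+O\big(|u|^2+|u||\nabla u|\big).$$
Multiply by $q_*$ and integrate by parts, first for smooth functions and then by density. The boundary term is $-\langle N_2q_*s,\partial_1h\rangle$, and $\partial_1h=n\cdot\partial_1u+\partial_1n\cdot u$. Hence
$$\Big|\int_\Omega q_*\det\nabla u\Big|\le C\|u\|_0\|u\|_{H^1}+C\|u\|_0^{1/2}\|u\|_{H^1}^{1/2}\,|n\cdot\partial_1u|_0 .$$
Young's inequality gives (a).

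(b) Since $\mu>0$ and $\mu+\lambda>0$,
$$BG:G=J\big(2\mu|\operatorname{sym}(GF^{-1})|^2+\lambda(\operatorname{tr}GF^{-1})^2\big)\ge c\,|\operatorname{sym}(F^{\mathsf T}G)|^2.\tag{10}$$
Korn's inequality for $F^{\mathsf T}u$ therefore gives
$$(B\nabla u,\nabla u)\ge c\|\nabla u\|_0^2-C\|u\|_0^2 .\tag{11}$$
The $L^4$ embeddings give $\|Lw\|_1+|(\partial_1L)w|_0\le C\|w\|_1$. By (8), $\rho w_{tt}\in L^2(0,T;H^1(\Omega)')$, so (L1) allows us to take $\phi=w_t+Lw$. The result is
$$\begin{aligned}
&\mathcal Q'+\varepsilon(B\nabla w_t,\nabla w_t)+\sigma\langle g,\partial_1w_t+L\partial_1w\rangle\\
&\quad=\tfrac12(A_t\nabla w,\nabla w)+(R_t,\nabla w)+(\rho w_t,(Lw)_t)+(f,w_t+Lw)-\varepsilon(K,\nabla w_t)\\
&\qquad-(A\nabla w+\varepsilon B\nabla w_t+R+\varepsilon K,\nabla(Lw))-\sigma\langle g,(\partial_1L)w\rangle .
\end{aligned}$$
On the right, $\nabla w_t$ always carries a factor $\varepsilon$. So (11) and Young's inequality give (9). ∎

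## 3. The uniform estimate

Call a solution on $[0,T]$ *regular* if $\eta\in H^{m+1}(Q_T)$, $\nabla v\in H^m(Q_T)$ and $\inf J>0$.

**Proposition 4.** There is $T_0\in(0,1]$, depending only on $c_0,C_0$, with the following property. If $0<\varepsilon\le1$ and $T\le T_0$, every regular solution on $[0,T]$ that obeys (3) satisfies $J\ge c_0/2$, (4) and (5) on $[0,T]$.

*Proof.* Put
$$w=Z^m\eta,\qquad g=Z^m\tau,\qquad X=\|\eta\|_m+|\tau|_{m-1},\qquad Y^2=1+E+\|\eta\|_{m+1}^2 .$$
The derivatives $Z^{m-1}\partial_1\eta$ are entries of $w$. So the chain rule and the trace theorem give $X(0)\le X_0$, with $X_0$ depending only on $c_0,C_0$. We work on an initial interval of length at most $1$ on which
$$X\le X_0+1,\qquad J\ge c_0/2.\tag{12}$$
Constants below depend only on $c_0,C_0$. Note that $\ell\ge J/|F|\ge c$.

### Step 1. The differentiated equation

A *monomial* is a smooth function of $(\rho,F)$ times a product of derivatives, of positive order, of components of $(\rho,v,F)$. Its *weight* is the sum of the orders, and its *order* is the largest one.

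A factor of order $j$ is $O(1)$ in $H^{m-1-j}(\Omega)$ if $j\le m-1$, and $O(Y)$ in $H^{m-j}(\Omega)$ if $j\le m$. Since $m\ge4$, factors of order one are bounded, and a monomial of weight at most $m+1$ has at most one factor of order at least $m-1$. Hölder's inequality gives the following bounds for a monomial $M$.

| | weight | order | bound |
|---|---|---|---|
| (M1) | $\le m$ | $\le m-1$ | $\Vert M\Vert_0\le C$ |
| (M2) | $\le m+1$ | $\le m$ | $\Vert M\Vert_0\le CY$ |
| (M3) | $\le m+1$ | $\le m-2$ | $\vert M\vert_0\le C$ |
| (M4) | $\le m+1$ | $\le m-1$ | $\vert M\vert_0\le CY$ |

Let $A=D_FP$. For $|\alpha|=m$, the chain rule gives
$$\partial^\alpha S=A\nabla\partial^\alpha\eta+\varepsilon B\nabla\partial^\alpha v+R+\varepsilon K,\qquad \|R\|_0\le C,\quad\|R_t\|_0+\|K\|_0\le CY.\tag{13}$$
Indeed, $R$ is $\partial_\rho P\,\partial^\alpha\rho$ plus monomials of type (M1). Since $\rho_t=0$, both $R_t$ and $K=[\partial^\alpha,B]F_t$ consist of monomials of type (M2).

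Applying $Z^m$ to (1) shows that $(w,g)$ solves (8) with $f=-[Z^m,\rho]v_t$. By (M2), $\|f\|_0\le CY$.

### Step 2. The unit tangent

Let $\Pi=n\otimes n$. The derivative of $p\mapsto p/|p|$ at $p=\partial_1\eta$ is $\Pi/\ell$. Applying $Z^m$ and $\partial_tZ^m$ to $\tau$ therefore gives
$$\ell g=\Pi\partial_1w+r_0,\qquad |r_0|_0\le C(1+|w|_0)\le C(1+E)^{1/4},\tag{14}$$
$$\ell g_t=\Pi\partial_1w_t+L_1\partial_1w+r_1,\qquad |r_1|_0\le CY.\tag{15}$$
In (14), each term of $r_0$ is either of type (M3), or an entry of $w$ times a bounded function. We also used $|w|_0^2\le C\|w\|_0\|w\|_1\le CE^{1/2}$. In (15), $L_1\partial_1w$ collects the terms with one factor $Z\partial_1\eta$ and one factor $Z^m\partial_1\eta$. The remaining terms are of type (M4). Note that (14) implies $|g|_0\le C(1+E)^{1/2}$.

The tangential part $b=g-\Pi g$ is one derivative better than $g$. Indeed, differentiating $|\tau|^2=1$ shows that its entries are
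$$b_\alpha=(\tau\cdot Z^\alpha\tau)\,\tau=-\frac12\sum_{0<\beta<\alpha}\binom\alpha\beta\,(Z^\beta\tau\cdot Z^{\alpha-\beta}\tau)\,\tau .$$
Consequently
$$b_t=L_2g+r_2,\qquad \|b\|_{H^1(\Gamma)}+\|r_2\|_{H^1(\Gamma)}\le C(1+|g|_0).\tag{16}$$
Here $L_2g$ collects the terms $(Z\tau\cdot Z^m\tau)\tau$. Every term of $b$ or $r_2$ is a product of factors $Z^\beta\tau$ with $|\beta|\le m-1$, at most one of which has $|\beta|=m-1$. In the algebra $H^1(\Gamma)$, that factor is $O(1+|g|_0)$ and the others are $O(1)$, by (12). This proves (16).

The entries of $L_1$ and $L_2$ are monomials of weight one in $F$, defined throughout $\Omega$. Hence
$$L=L_1+L_2^{\mathsf T}$$
satisfies the hypothesis of Lemma 3(b).

We next check the regularity needed to apply that lemma. For a regular solution, $F$ and $F_t$ lie in the algebra $H^m(Q_T)$. Thus $w\in H^1(0,T;H^1(\Omega))$ and $S,\tau_t\in H^m(Q_T)$. On $\Gamma$, each entry of $g$ is a tangential derivative of order $m-1$ of $\tau_t$ or of $\partial_1\tau=SN/\sigma$. Therefore $g\in L^2(0,T;H^{1/2}(\Gamma))$.

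The identities (14)–(16) hold in $L^2(0,T;H^{-1/2}(\Gamma))$ by smooth approximation, and $g_t$ lies in that space. By (8) and (L1), $w_t$ and $g$ are continuous in time with values in $L^2$. So are the derivatives of $F$ of order at most $m$. In particular:
$$\text{the state of a regular solution at any time in }[0,T]\text{ is admissible.}\tag{17}$$

### Step 3. Tangential derivatives

Write $\langle g,\partial_1w_t\rangle=\langle g,\Pi\partial_1w_t\rangle+\langle b,\partial_1w_t\rangle$. Use (15) in the first term. In the second, move $\partial_t$ onto $b$ and use (16). This gives the key identity
$$\begin{aligned}
\langle g,\partial_1w_t+L\partial_1w\rangle={}&\frac d{dt}\Big(\tfrac12\langle\ell g,g\rangle-\langle\partial_1b,w\rangle\Big)\\
&-\tfrac12\langle\ell_tg,g\rangle-\langle g,r_1\rangle+\langle\partial_1r_2,w\rangle .
\end{aligned}$$
The second line is $O(Y^2)$. By (9), the quantity $\mathcal E=\mathcal Q+\frac\sigma2\langle\ell g,g\rangle-\sigma\langle\partial_1b,w\rangle$ satisfies
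$$\mathcal E'+c\varepsilon D\le CY^2 .$$

Since $\|w\|_0+\|R\|_0\le C$, the terms $(R,\nabla w)$, $(\rho w_t,Lw)$ and $\langle\partial_1b,w\rangle$ are $O((1+E)^{3/4})$. Lemma 3(a) and (14) then give $cE-C\le\mathcal E\le C(1+E)$. With $I(t)=\int_0^tY^2$, we conclude that
$$E(t)+\varepsilon\int_0^tD\le C\big(1+I(t)\big).\tag{18}$$

### Step 4. Normal derivatives

Define symmetric $2\times2$ matrices by
$$\mathcal A\xi=\big(A(\xi\otimes e_2)\big)e_2,\qquad\mathcal B\xi=\big(B(\xi\otimes e_2)\big)e_2 .$$
Both are uniformly positive definite. For $\mathcal A$, this holds because $\det(\xi\otimes e_2)=0$. For $\mathcal B$, it follows from (10).

For $2\le k\le m+1$, put
$$y_k=\sum(\mathcal A\,\partial^\alpha\eta,\partial^\alpha\eta),\qquad d_k=\sum\|\partial^\alpha v\|_0^2,$$
where the sums run over the derivatives of order $m+1$ containing exactly $k$ factors $\partial_2$.

Let $u=\partial^\beta\partial_2^2\eta$ be one of the derivatives in $y_k$. Apply $\partial^\beta$ to $\partial_2Se_2=\rho v_t-\partial_1Se_1$, and use (13) and (M1). Apart from $\mathcal Au+\varepsilon\mathcal Bu_t$, every top-order term has fewer than $k$ normal derivatives. Thus
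$$\|\mathcal Au+\varepsilon\mathcal Bu_t\|_0^2\le C\Big(1+E+\varepsilon^2D+\varepsilon^2Y^2+\sum_{2\le j<k}(y_j+\varepsilon^2d_j)\Big).$$
Expanding the square with the weight $\mathcal B^{-1}$ gives
$$\begin{aligned}
\|\mathcal B^{-1/2}(\mathcal Au+\varepsilon\mathcal Bu_t)\|_0^2={}&\|\mathcal B^{-1/2}\mathcal Au\|_0^2+\varepsilon^2(\mathcal Bu_t,u_t)\\
&+\varepsilon\frac d{dt}(\mathcal Au,u)-\varepsilon(\mathcal A_tu,u).
\end{aligned}$$
Set $y=\sum\delta^ky_k$ and $d=\sum\delta^kd_k$. For a small fixed $\delta>0$, the sums over $j<k$ are absorbed, and we obtain
$$\varepsilon y'+c(y+\varepsilon^2d)\le C\big(1+E+\varepsilon^2D+\varepsilon Y^2\big).\tag{19}$$
Moreover, $Y^2$ is comparable to $1+E+y$, and $\|\nabla v\|_m^2\le C(Y^2+D+d)$.

### Step 5. Closing the estimate

Integrate (19), and use (18) and $\varepsilon y(0)\le C$. This gives
$$\varepsilon Y^2+I+\varepsilon^2\int_0^td\le C(1+\Theta),\qquad\text{where }\ \Theta=\varepsilon I+\int_0^tI .$$
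Since $\Theta'=\varepsilon Y^2+I$ and $\Theta(0)=0$, Gronwall's inequality gives $\Theta\le C$. Together with (18), this proves (4).

Now (19) reads $\varepsilon y'+cy\le C+C\varepsilon^2D$. Hence $y(t)\le e^{-ct/\varepsilon}y(0)+C$, which proves (5).

Finally,
$$X(t)\le X_0+C\int_0^tY\le X_0+C\sqrt t,\qquad J(t)\ge c_0-Ct .$$
For $t\le T_0$, with $T_0$ small in terms of $c_0,C_0$, these bounds strictly improve (12). By continuity, (12) holds on all of $[0,T]$. ∎

## 4. Stability and uniqueness

**Proposition 5.** Let $\eta$ and $\tilde\eta$ solve (1) on $[0,T]$ with parameters $(\rho,\varepsilon)$ and $(\tilde\rho,\tilde\varepsilon)$, where $\varepsilon,\tilde\varepsilon\in[0,1]$. Suppose that $\|\rho\|_{H^4}$, $\sup_t\|\eta\|_4$, $1/\rho$ and $1/J$ are bounded, with $J>0$, and likewise for $\tilde\eta$. Then $\sup_t\|\eta-\tilde\eta\|_1\le C\zeta$, where
$$\zeta=|\varepsilon-\tilde\varepsilon|+\|\rho-\tilde\rho\|_{L^2}+\|\eta_0-\tilde\eta_0\|_{H^2}+\|v_0-\tilde v_0\|_{L^2}.$$
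The constant depends only on $T$ and these bounds.

*Proof.* Now let $w=\eta-\tilde\eta$ and $g=\tau-\tilde\tau$. A bar denotes the mean of a quantity over the two solutions.

In two dimensions $\operatorname{cof}$ is linear and $J-\tilde J=\operatorname{cof}\bar F:\nabla w$. Hence $P(\rho,F)-P(\rho,\tilde F)=A\nabla w$, where $A$ has the form (7) with
$$a=\operatorname{cof}\bar F,\qquad q_*=\tfrac12\big(q(\rho,J)+q(\rho,\tilde J)\big),\qquad\kappa=-\int_0^1\partial_Jq\big(\rho,sJ+(1-s)\tilde J\big)\,ds>0 .$$
So (8) holds with
$$f=(\tilde\rho-\rho)\tilde v_t,\qquad K=\big(B(F)-B(\tilde F)\big)\nabla\tilde v,$$
$$R=P(\rho,\tilde F)-P(\tilde\rho,\tilde F)+(\varepsilon-\tilde\varepsilon)B(\tilde F)\nabla\tilde v .$$
These satisfy $\|(f,R,R_t)\|_0\le C\zeta$ and $\|K\|_0\le C\|w\|_1$.

For the boundary term, let $e=(\partial_1\eta+\partial_1\tilde\eta)/(\ell+\tilde\ell)$. Then
$$\partial_1w=\bar\ell g+(\ell-\tilde\ell)\bar\tau,\qquad g\cdot\bar\tau=0,\qquad\ell-\tilde\ell=e\cdot\partial_1w .$$
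With $L=-\bar\tau_t\otimes e$, these identities give
$$g\cdot(\partial_1w_t+L\partial_1w)=\tfrac12\partial_t(\bar\ell|g|^2)+\tfrac12\bar\ell_t|g|^2 .$$
Also $n\cdot\partial_1w=\tilde\ell\,n\cdot g$. By Lemma 3(a), for a large constant $C_*$, the quantity
$$\mathcal E=\mathcal Q+\tfrac\sigma2\langle\bar\ell g,g\rangle+C_*(\|w\|_0^2+\zeta^2)$$
is comparable to $\|w\|_1^2+|g|_0^2+\zeta^2$. By (9), $\mathcal E'\le C\mathcal E$. Since $\mathcal E(0)\le C\zeta^2$, the claim follows. ∎

## 5. Existence for fixed viscosity

**Proposition 6.** For $\varepsilon>0$ and admissible data, (1) has a regular solution on some interval $[0,T]$.

In this section constants may depend on $\varepsilon$ and on the data, but not on $T\le1$. We write $B_0,\mathcal B_0,\ell_0,n_0$ for values at $t=0$.

### 5.1 The tangent angle as an unknown

On $\Gamma$, write $\tau=(\cos(\theta+\omega x_1),\sin(\theta+\omega x_1))$, where $\theta$ is periodic and $\omega$ is constant on each component. Then
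$$\partial_1\tau=(\partial_1\theta+\omega)n,\qquad\theta_t=\ell^{-1}n\cdot\partial_1v .\tag{20}$$
We take $U=(v,\theta)$ as the unknown, with $\eta=\eta_0+\int_0^tv$. The second equation in (20) guarantees that $\theta$ remains the angle of $\partial_1\eta$.

Let
$$W^k=H^k(\Omega)\times H^{k-1/2}(\Gamma),$$
with any finite number of components in each factor. Test functions are pairs $V=(\phi,\psi)\in W^1$. An element $G=(f,M;h_1,h_2)\in W^0$ acts on them by
$$G(V)=(f,\phi)+(M,\nabla\phi)+\langle h_1,\phi\rangle+\langle h_2,\psi\rangle .$$
Give $\mathsf H=L^2(\Omega)\times L^2(\Gamma)$ the inner product $[U,V]=(\rho v,\phi)+\sigma\langle\ell_0\theta,\psi\rangle$, and define
$$\mathfrak a(U,V)=\varepsilon(B_0\nabla v,\nabla\phi)-\sigma\langle n_0\partial_1\theta,\phi\rangle-\sigma\langle n_0\cdot\partial_1v,\psi\rangle .$$
Then (2) and (20) become
$$[U_t,V]+\mathfrak a(U,V)=G(V)\qquad\text{for all }V\in W^1,\tag{21}$$
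with $G=\mathcal N(U)$, where
$$\mathcal N(U)=\Big(0,\ -P-\varepsilon(B-B_0)\nabla v;\ \ \sigma\omega n+\sigma(n-n_0)\partial_1\theta,\ \ \sigma\big(\tfrac{\ell_0}{\ell}n-n_0\big)\cdot\partial_1v\Big).$$
We use the norms
$$\|G\|_{(k)}=\sum_{j\le k}\|\partial_t^jG\|_{W^{k-j}},\qquad\|G\|_{\mathbb W}^2=\int_0^T\|G\|_{(m)}^2\,dt .$$

### 5.2 The linear problem

**Lemma 7.** Let $\|G\|_{\mathbb W}<\infty$, $U_0,\dots,U_{m-1}\in W^1$ and $U_m\in\mathsf H$. Suppose that
$$[U_{j+1},\cdot]+\mathfrak a(U_j,\cdot)=\partial_t^jG(0)\qquad(0\le j<m).\tag{22}$$
Then (21) has a unique solution with $\partial_t^jU(0)=U_j$ for $j\le m$ and
$$\sum_{j\le m}\|\partial_t^jU\|_{L^2(0,T;W^{m+1-j})}\le C\Big(\|G\|_{\mathbb W}+\sum_{j\le m}\|U_j\|_{\mathsf H}\Big).$$

*Proof. Coercivity.* Integration by parts on $\Gamma$ and (11) give
$$\mathfrak a(U,U)=\varepsilon(B_0\nabla v,\nabla v)+\sigma\langle\theta,\partial_1n_0\cdot v\rangle\ge c\|v\|_{H^1}^2-C[U,U].$$
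To control $\theta$ as well, let $\mathsf R\psi$ be $-n_0$ times the harmonic extension to $\Omega$ of $(1-\partial_1^2)^{-1/2}\partial_1\psi$. By Fourier series, $\mathsf R$ maps $H^{1/2}(\Gamma)$ to $H^1(\Omega)$ and $H^{-1/2}(\Gamma)$ to $L^2(\Omega)$. So its adjoint $\mathsf R^*$, taken with the weights in $[\cdot,\cdot]$, maps $L^2(\Omega)$ to $H^{1/2}(\Gamma)$.

For small $\delta>0$, the operator $\mathsf M(\phi,\psi)=(\phi+\delta\mathsf R\psi,\ \psi+\delta\mathsf R^*\phi)$ is invertible on $W^1$, and is symmetric and positive definite on $\mathsf H$. Moreover,
$$\begin{aligned}
\mathfrak a(U,\mathsf MU)&\ge\mathfrak a(U,U)+\delta\sigma\|\partial_1\theta\|_{H^{-1/2}}^2-C\delta\|v\|_{H^1}\|U\|_{W^1}\\
&\ge c\|U\|_{W^1}^2-C[U,U].
\end{aligned}\tag{23}$$
Replace $V$ by $\mathsf MV$ in (21). Then (L2) applies, with inner product $[\cdot,\mathsf M\cdot]$ and form $\mathfrak a(\cdot,\mathsf M\cdot)$.

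*Time derivatives.* For $j\le m$, let $U^{(j)}\in L^2(0,T;W^1)$ be the solution with source $\partial_t^jG$ and initial value $U_j$. By (22), $U_j+\int_0^tU^{(j+1)}$ solves the same problem as $U^{(j)}$. Hence $U^{(j)}=\partial_t^jU$, where $U=U^{(0)}$.

*Space derivatives.* We claim that if $U\in W^1$ and $\mathfrak a(U,\cdot)=G\in W^k$, with $0\le k\le m$, then
$$\|U\|_{W^{k+1}}\le C\big(\|G\|_{W^k}+\|U\|_{W^0}\big).\tag{24}$$
For $k=0$, this follows from (23) and $[U,U]\le C\|U\|_{W^0}\|U\|_{W^1}$.

Assume (24) for $k-1$. The $x_1$-difference quotients of the coefficients $(B_0;n_0)$ are bounded in $W^{m-1}$, whose elements multiply $W^{k-1}$. So the difference quotients of $U$ solve the same system, with sources bounded in $W^{k-1}$ by $C(\|G\|_{W^k}+\|U\|_{W^k})$. This bounds $\partial_1U$ in $W^k$. The interior equation $\operatorname{div}(\varepsilon B_0\nabla v-M)=-f$ then bounds $\mathcal B_0\partial_2v$ in $H^k$. Since $\mathcal B_0^{-1}\in H^m$, (24) follows.

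Finally, apply (24) with $k=m-j$ to
$$\mathfrak a(\partial_t^jU,\cdot)=\partial_t^jG-[\partial_t^{j+1}U,\cdot],$$
successively for $j=m-1,\dots,0$. ∎

### 5.3 Proof of Proposition 6

Put $p=(F;\partial_1\eta|_\Gamma)$ and $z=(\nabla v;\partial_1v|_\Gamma,\partial_1\theta)$. The components of $p_t$ are components of $z$, and
$$\mathcal N(U)=\Phi_0(p)+\Phi_1(p)z,\qquad\Phi_1(p(0))=0 .$$
Here the $\Phi_i$ are smooth functions of $p$ and of the fixed fields $\rho$ and $p(0)$. Products are taken separately in $\Omega$ and on $\Gamma$.

Elements of $W^2$ multiply $W^0$. In a chain-rule term of total order at most $m$, all factors but one have order at most $m/2\le m-2$. It follows that the $\Phi_i$ are bounded and Lipschitz for $\|\cdot\|_{(m)}$, on bounded sets of fields $p$ uniformly close to $p(0)$. Similarly,
$$\|\varphi z\|_{(m)}\le C\|\varphi\|_{W^2}\|z\|_{(m)}+C\|\varphi\|_{(m)}\|z\|_{(m-1)}.\tag{25}$$
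To see this, put the derivative of $\varphi$ in $W^2$ if its order is at most $m-2$. Otherwise the derivative of $z$ has order at most $1\le m-3$, and we put it in $W^2$.

Let $U_j$ and $G_j$ be the formal values of $\partial_t^jU$ and $\partial_t^j\mathcal N(U)$ at $t=0$. Admissibility and (14) give $|\tau(0)|_m<\infty$. Hence
$$U_j\in H^{m-j}(\Omega)\times H^{m-j}(\Gamma)\quad(j\le m),\qquad\|p(0)\|_{(m)}+\|z(0)\|_{(m-1)}<\infty .$$
The first term in (25) is absent at $t=0$ when $\varphi=\Phi_1(p)$. So $G_j\in W^{m-j}$ for $j<m$. The compatibility conditions and (20) give (22), with $G_j$ on the right.

Consider the complete metric space
$$\mathcal G=\{G:\ \|G\|_{\mathbb W}\le1,\ \ \partial_t^jG(0)=G_j\text{ for }j<m\}.$$
It is nonempty for small $T$. Indeed, take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Let $\Lambda=(1-\Delta)^{1/2}$ act on $\Gamma$, or on $\mathbb T\times\mathbb R$ after Sobolev extension. Then $\sum_{j<m}\frac{t^j}{j!}\chi(t\Lambda)G_j$ has the required initial values and is bounded in $\|\cdot\|_{(m)}$.

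For $G\in\mathcal G$, let $U$ be given by Lemma 7. Then $\|z\|_{\mathbb W}\le C$. Integration in time gives
$$\|p\|_{(m)}+\|z\|_{(m-1)}\le C,\qquad\|p-p(0)\|_{W^2}\le CT .$$
In particular, $J$ stays positive for small $T$, and $\|\Phi_1(p)\|_{W^2}\le CT$. For a second element $\tilde G\in\mathcal G$ the initial values agree, so
$$\|z-\tilde z\|_{\mathbb W}\le C\|G-\tilde G\|_{\mathbb W},\qquad\|p-\tilde p\|_{(m)}+\|z-\tilde z\|_{(m-1)}\le C\sqrt T\,\|G-\tilde G\|_{\mathbb W}.$$
By (25),
$$\|\mathcal N(U)\|_{\mathbb W}\le C\sqrt T,\qquad\|\mathcal N(U)-\mathcal N(\tilde U)\|_{\mathbb W}\le C\sqrt T\,\|G-\tilde G\|_{\mathbb W}.$$
Also $\partial_t^j\mathcal N(U)(0)=G_j$ for $j<m$. Thus $G\mapsto\mathcal N(U)$ is a contraction of $\mathcal G$ for small $T$.

Its fixed point gives a solution of (1) with $\partial_t^jv\in L^2(0,T;H^{m+1-j})$ for $j\le m$. Since $\eta_0\in H^{m+1}$, this solution is regular. ∎

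## 6. Proofs of the theorems

**Proof of Theorem 1.** Proposition 5 gives uniqueness, and Proposition 6 gives a regular solution for a short time. Let $T^*$ be the supremum of the existence times of regular solutions.

Suppose that $T^*\le T_0$. The bounds of Proposition 4 then show that the solution is regular on $[0,T^*]$. By (17), its state at $T^*$ is admissible, so Proposition 6 continues it. The time derivatives of order at most $m+1$ match at $T^*$, so the continued solution is regular. This contradicts the definition of $T^*$.

Hence $T^*>T_0$, and Proposition 4 gives (4) and (5). ∎

**Proof of Theorem 2.** By (3) and interpolation, $\eta_0^\varepsilon\to\eta_0$ and $\rho^\varepsilon\to\rho$ in $H^{m-1}(\Omega)$. Proposition 5 shows that $\eta^\varepsilon$ is Cauchy for $\sup_t\|\cdot\|_1$, and that its limit $\eta$ satisfies (6).

By (4), the family is bounded in $H^{m+1}(Q_{T_0})$, so it converges in $H^m(Q_{T_0})$. The trace inequality
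$$\sup_t\|u\|_m^2\le C\|u\|_{H^m(Q_{T_0})}\|u\|_{H^{m+1}(Q_{T_0})}$$
gives $\sup_t\|\eta^\varepsilon-\eta\|_m\to0$.

Since $m\ge4$, the convergence holds in $C^2(\overline{Q_{T_0}})$. The viscous stress is $O(\varepsilon)$ in $L^\infty(0,T_0;H^2(\Omega))$. Therefore $\eta$ is a classical solution of (1) with $\varepsilon=0$. It is unique by Proposition 5.

It remains to pass the bounds to the limit. For every $t$, we have $Z^m\eta^\varepsilon\rightharpoonup Z^m\eta$ in $H^1(\Omega)$ and $n^\varepsilon\to n$ in $H^1(\Gamma)$. So $n^\varepsilon\cdot\partial_1Z^m\eta^\varepsilon$, which is bounded in $L^2(\Gamma)$, converges weakly to $n\cdot\partial_1Z^m\eta$. This bounds $\|\nabla Z^m\eta\|_0+|n\cdot\partial_1Z^m\eta|_0$ at every time.

Finally, (3), (5) and weak-* lower semicontinuity give $\|\eta\|_{m+1}^2\le C_1$ almost everywhere on each interval $[t_1,T_0]$ with $t_1>0$. Hence the same bound holds almost everywhere on $[0,T_0]$. ∎

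## References

[GL] X. Gu and Z. Lei, *Local well-posedness of free-boundary incompressible elastodynamics with surface tension via vanishing viscosity limit*, Arch. Ration. Mech. Anal. 245 (2022); arXiv:2008.13354.

[GM] X. Gu and Y. Mei, *Vanishing viscosity limits for the free boundary problem of compressible viscoelastic fluids with surface tension*, arXiv preprint, January 2022. Numbering refers to this version.

[GWX] X. Gu, D. Wang and F. Xie, *Vanishing viscosity limits of compressible viscoelastic equations in half space*, arXiv:2307.08248.

[HLS] T. Y. Hou, J. S. Lowengrub and M. J. Shelley, *Removing the stiffness from interfacial flows with surface tension*, J. Comput. Phys. 114 (1994).

[LM] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[MR] N. Masmoudi and F. Rousset, *Uniform regularity and vanishing viscosity limit for the free surface Navier–Stokes equations*, Arch. Ration. Mech. Anal. 223 (2017).

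[MWX] Y. Mei, Y. Wang and Z. Xin, *Uniform regularity for the free surface compressible Navier–Stokes equations with or without surface tension*, arXiv:1504.01084.

[SK] Y. Shizuta and S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985).

[WX] D. Wang and F. Xie, *Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition*, arXiv:2106.08517.
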